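\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\let\doendproof\endproof
\def\endproof{\hfill $\qed$\doendproof}
\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\g}{g}
\newcommand{\rbc}{\overline{\bc}}
\newcommand{\eps}{\varepsilon}
\newtheorem{observation}{Observation}

\begin{document}

\title{Bundled Crossings Straightened}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Edges that run side by side in a drawing can be read as one \emph{bundle}, and the grid in which two bundles meet as one \emph{bundled crossing}. If edges may cross each other and themselves arbitrarily often, the least number of bundled crossings of a graph is its orientable genus. Alam, Fink, and Pupyrev asked how many more are needed in a simple drawing. We show that only a constant factor is lost, even if the edges must be straight: every graph of genus~$g$ has a straight-line drawing with $O(g)$ bundled crossings. For $g=0$, this is F\'ary's theorem. We prove a corresponding result for circular layouts, and we obtain a fixed-parameter constant-factor approximation for bundled crossing minimization in general simple drawings.
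\end{abstract}

\section{Introduction}

A drawing of a large graph usually has too many crossings to be read edge by edge. Edge bundling, which goes back to Holten~\cite{Holten}, addresses this by letting groups of edges travel together. Two such groups that pass through each other are perceived as a single crossing, however many edges they contain. Fink et al.~\cite{FHSV} and Alam et al.~\cite{AFP} studied the problem of minimizing the number of these \emph{bundled crossings}; see Definition~\ref{def:box}.

The problem is closely tied to topology. A bundled crossing can be removed by attaching a handle, and, conversely, a graph of genus~$g$ can be drawn with $g$ bundled crossings~\cite{AFP}. The drawings behind the converse are of little use to a viewer, since an edge may cross itself and two edges may cross many times. One would like the drawing to be simple or, better, to have straight edges. Alam et al.\ asked how large the ratio between the bundled crossing number of simple drawings and the genus can be~\cite[Section~2]{AFP}. We show that it is bounded, and that it stays bounded for straight-line drawings.

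\paragraph{Related Work.}
Alam et al.~\cite{AFP} proved that the toroidal graph $K_6$ needs more than one bundled crossing in a simple drawing. They gave two upper bounds for a graph with $m$ edges: $m-1$, and four times the number of edges outside a planar subgraph. These yield constant-factor approximations for sufficiently dense graphs, but both are unbounded on toroidal grids. To our knowledge, no upper bound in terms of the genus alone has been published. Chaplick et al.~\cite{CDKPRW} showed that the problem is NP-hard for simple drawings and fixed-parameter tractable for simple circular layouts, and they asked about parameterized algorithms for general simple drawings. Bundling the crossings of a \emph{given} drawing is NP-hard~\cite{FHSV}; for approximations, see~\cite{FHSV,AF}.

For related crossing numbers, restricting the drawing can be expensive. Every planar graph has a crossing-free straight-line drawing~\cite{Fary,Wagner}, but Bienstock and Dean~\cite{BD} found graphs of crossing number~4 whose straight-line drawings need arbitrarily many crossings. The non-orientable relative of a bundled crossing is a \emph{degenerate crossing}, a point at which any number of edges cross. Schaefer and \v{S}tefankovi\v{c}~\cite{SS} showed that forbidding self-crossings increases the number of such points by a factor of at most~3, and they extended some of their results to handles and bundled crossings. In simple drawings, however, $K_n$ needs $\Omega(n^4)$ degenerate crossings~\cite{AP}, although its genus is $O(n^2)$.

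\paragraph{Notation and Definitions.}
Graphs have no loops or parallel edges. We write $S_g$ for the orientable surface of genus~$g$ and $\g(G)$ for the orientable genus of~$G$; see~\cite{MT} for standard facts on embedded graphs. In a drawing, edges contain no vertices other than their ends, their interiors meet only in transversal crossings, and no three edges cross at one point. A drawing is \emph{simple} if no edge crosses itself and any two edges share at most one point, counting endpoints. Straight-line drawings are simple. The \emph{rotation} at a vertex is the clockwise cyclic order of its edges.

\begin{definition}[Bundled Crossing]\label{def:box}
A \emph{box} of a drawing is a closed topological disk $B$ that contains no vertex and has a homeomorphism onto a square that maps the part of the drawing in~$B$ to horizontal and vertical segments, each joining two opposite sides. A drawing \emph{has $k$ bundled crossings} if its crossings lie in the interiors of at most $k$ pairwise disjoint boxes.
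\end{definition}

The crossings in one box form a bundled crossing in the sense of~\cite{AFP,CDKPRW}. In straight-line drawings, we take boxes to be polygons whose boundaries cross the edges transversally. Then the following is clear.

\begin{observation}\label{obs:stable}
A box remains a box if we delete edges, move vertices slightly, or replace edges by sets of pairwise non-crossing edges that run sufficiently close to them.
\end{observation}

Let $\bc(G)$ and $\rbc(G)$ be the least number of bundled crossings in a simple and in a straight-line drawing of~$G$, respectively. We write $\bc^\circ(G)$ and $\rbc^\circ(G)$ for the variants in which the vertices lie on a circle and the edges inside it. Let $G^\star$ be $G$ together with a new vertex adjacent to all others. It is known that $\g(G)\le\bc(G)$~\cite{AFP} and $\g(G^\star)\le\bc^\circ(G)$~\cite{CDKPRW}.

\paragraph{Our Contribution.}
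Our main result, proved in Section~\ref{sec:main}, answers the question of Alam et al.\ and extends F\'ary's theorem to all orientable surfaces.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that every graph~$G$ has a straight-line drawing with $c\cdot\g(G)$ bundled crossings. Hence
\[
\g(G)\;\le\;\bc(G)\;\le\;\rbc(G)\;\le\; c\cdot\g(G).
\]
\end{theorem}

Thus, up to constant factors, all three parameters are the same. In particular, $\bc$ and $\rbc$ are monotone under taking minors up to a factor of~$c$, and the graphs of Bienstock and Dean have straight-line drawings with $O(1)$ bundled crossings. Our value of~$c$ is large, and we do not try to optimize it. For circular layouts, the argument in Section~\ref{sec:circ} is much shorter and gives a small constant.

\begin{theorem}\label{thm:circ}
Every graph $G$ satisfies $\g(G^\star)\le\bc^\circ(G)\le\rbc^\circ(G)\le30\g(G^\star)$.
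\end{theorem}

Theorem~\ref{thm:main} shows that approximating $\bc$, $\rbc$, and the genus are equivalent problems up to constant factors. Its proof also gives an algorithm that needs no assumption on the density.

\begin{corollary}\label{cor:alg}
From a cellular embedding of $G$ in $S_g$, a simple drawing with $cg$ bundled crossings can be computed in polynomial time. Hence there is an FPT algorithm (in~$k$) that either reports that $\bc(G)>k$ or finds a simple drawing of~$G$ with $ck$ bundled crossings.
\end{corollary}

To prove Theorem~\ref{thm:main}, we contract a triangulation that contains~$G$ to a triangulation~$H$ with $O(\g(G))$ edges. We draw~$H$ with at most one bundled crossing per edge and then expand each vertex of~$H$ into the planar cluster that it represents. The edges of~$H$ become bundles.

The obstacle is that a straight-line drawing of~$H$ need not have the rotations of the embedding. The bundles must therefore leave a cluster in the wrong cyclic order, and they cannot bend to correct this. We deal with this in two steps. First, we contract only edges whose ends have small degree, so that every nontrivial cluster meets a bounded number of bundles. Second, we show that such a cluster can be drawn with the wrong rotation at only boundedly many of its vertices, whatever the order of the bundles. All other vertices can be created by vertex splits, which thicken the existing bundled crossings but add no new ones.

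\section{Circular Layouts with $O(\g(G^\star))$ Bundled Crossings}
\label{sec:circ}

Alam et al.~\cite{AFP} drew every graph with at most one bundled crossing per edge, using one bend per edge. Exponential spacing removes the bends.

\begin{lemma}\label{lem:convex}
Every graph with $m$ edges and vertices $v_1,\dots,v_n$ has a straight-line drawing with $m$ bundled crossings in which the vertices lie on a parabola in this order.
\end{lemma}

\begin{proof}
Place $v_i$ at $(x_i,x_i^2)$, where $x_i=2^i$. Two crossing edges can be written as $v_kv_l$ and $v_iv_j$ with $k<i<l<j$. The abscissa $\xi$ of their crossing satisfies
\[
0<\xi-x_i=\frac{(x_l-x_i)(x_i-x_k)}{(x_j-x_l)+(x_i-x_k)}<\frac{x_lx_i}{x_l}=x_i .
\]
So $x_i<\xi<x_{i+1}$. Move the vertices slightly along the parabola so that these inequalities persist and no three edges cross at one point. For each edge $v_iv_j$ with $i<j$, choose a closed subsegment that lies strictly between the abscissae $x_i$ and $x_{i+1}$ and contains all crossings of the edge in this range. These $m$ segments are pairwise disjoint and contain all crossings. Thin neighborhoods of them are the required boxes.
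\end{proof}

As in~\cite{AFP}, we now treat parallel edges as a single edge. The genus bounds the number of edges that remain.

\begin{proof}[of Theorem~\ref{thm:circ}]
Only the last inequality needs a proof. Let $g=\g(G^\star)$. If $g=0$, then $G$ is outerplanar, so let $g\ge1$. Embed $G^\star$ in~$S_g$. Remove an open disk that contains the new vertex and the interiors of its edges, avoids~$G$, and has all vertices of~$G$ on its boundary. We use the cyclic order of the vertices on this boundary. If we pull the ends at each vertex slightly apart, the edges of~$G$ become disjoint arcs on a surface with one boundary component.

Call an arc \emph{trivial} if it cuts off a disk. The ends of a trivial arc alternate with those of no other arc, so it is uncrossed in every convex drawing with our order. We set these edges aside. By Euler's formula, the other arcs fall into at most $6g-3$ classes of parallel arcs. Each class lies in a rectangle that meets the boundary in two intervals and contains no arc of another class. As the surface is orientable, the edges of a class are nested, that is, they do not cross each other in a convex drawing.

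In each of the intervals, keep the first and the last vertex, and identify all vertices between them into one \emph{middle vertex}. The edges at a middle vertex belong to a single class. A class now consists of nested edges between two sets of at most three vertices, so it has at most five distinct edges. Draw the resulting graph, which has at most $30g$ edges, by Lemma~\ref{lem:convex}.

Replace each middle vertex by its original vertices, placed in order on a very short arc of the parabola. No crossing arises between the edges at these vertices, as they belong to one class. By Observation~\ref{obs:stable}, the boxes still cover all crossings. Finally, put back the trivial edges. They are uncrossed, so they avoid the boxes once we shrink each box to a small neighborhood of its grid of crossings. A projective transformation takes the parabola to a circle.
\end{proof}

\section{Straight-Line Drawings with $O(\g(G))$ Bundled Crossings}
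\label{sec:main}

We first construct the small triangulation and its clusters. Then we describe how to expand the vertices of a drawing, and we draw a single cluster. Finally, we put the parts together.

\subsection{Contracting a Triangulation}

A \emph{triangulation} is a graph with at least four vertices that is embedded in some~$S_g$ so that all faces are triangles. In a triangulation with at least five vertices, an edge is \emph{contractible} if it lies in exactly two 3-cycles. Contracting it and merging the two pairs of parallel edges gives a triangulation of the same surface. The inverse operation \emph{splits} a vertex along two of its edges.

For $M=\emptyset$, the next lemma is the linear bound on irreducible triangulations of Nakamoto and Ota~\cite{NO}; see~\cite{JW} for a better constant. Counting crossing 3-cycles by homology is an idea that also appears in the work of Cheng et al.~\cite{CDP}. We need a version in which some vertices may not be touched.

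\begin{lemma}\label{lem:contract}
Let $T$ be a triangulation of $S_g$ with $n\ge5$ vertices, and let $M$ be a set of \emph{marked} vertices. If $n>10|M|+410g$, then $T$ has a contractible edge with no marked end.
\end{lemma}

\begin{proof}
Suppose that there is no such edge. The neighbors of a vertex~$v$ form a cycle, its \emph{link}. A \emph{chord} is an edge of~$T$ between two non-consecutive vertices of the link. An edge $vx$ is contractible if and only if $x$ is not an end of a chord. So if $v$ is unmarked, every link vertex that is not an end of a chord is marked. We count the unmarked vertices~$v$ in three groups.

\emph{Group 1: $v$ has at least three marked neighbors.} If there are $N$ such vertices, Euler's formula for the bipartite graph between them and~$M$ gives $3N\le2(N+|M|)+4g$. Thus $N\le2|M|+4g$.

\emph{Group 2: the link of $v$ has chords $pq$ and $rs$ with four distinct, alternating ends.} The 3-cycles $\alpha_v=vpq$ and $\beta_v=vrs$ meet only in~$v$, where they cross. Color the vertices of~$T$ independently green, red, and blue with probabilities $\frac15$, $\frac25$, and~$\frac25$. Call $v$ \emph{lucky} if $v$ is green, $p$ and $q$ are red, and $r$ and $s$ are blue. For distinct lucky vertices $v$ and~$v'$, the cycles $\alpha_v$ and $\beta_{v'}$ are disjoint. Hence the matrix of intersection numbers modulo~2 between these cycles is the identity, and the cycles $\alpha_v$ are linearly independent in $H_1(S_g;\mathbb Z_2)$. So at most $2g$ vertices are lucky. Each is lucky with probability $16/3125$, so the group has at most $391g$ vertices.

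\emph{Group 3: all others.} Since at most two neighbors of~$v$ are marked, the link has a chord~$pq$. On either side of~$pq$, consider a chord (possibly $pq$ itself) that spans a shortest subpath of the link. As no two chords alternate, the inner vertices of this subpath are not ends of chords. This yields marked neighbors $x$ and~$y$ of~$v$ on opposite sides of~$pq$. In particular, $p$ and~$q$ are unmarked, and the path $xvy$ crosses the 3-cycle $\alpha_v=vpq$ at~$v$.

Color each vertex green with probability~$\frac13$, and call $v$ lucky if $v$ is green and $p$ and~$q$ are not. Let $F$ be the union of the paths $xvy$ over the $N$ lucky vertices. For lucky~$v$, the cycle $\alpha_v$ meets $F$ only in~$v$. Every nonzero element of the cycle space of~$F$ therefore crosses some $\alpha_v$ exactly once, and is nonzero in $H_1(S_g;\mathbb Z_2)$. The cycle space has dimension at least $2N-(N+|M|)$, so $N\le|M|+2g$. Each vertex is lucky with probability $4/27$, so the group has at most $7(|M|+2g)$ vertices.

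Adding $|M|$ and the three bounds gives $n\le10|M|+409g$, a contradiction.
\end{proof}

Let $T$ and $H$ be triangulations of~$S_g$. A \emph{clustering of $T$ over~$H$} is a subgraph $K$ of the dual of~$T$ that, as an embedded graph, is a subdivision of the dual of~$H$. A vertex $x$ of~$H$ corresponds to a face $F_x$ of~$K$, which is a disk bounded by a cycle. The vertices of~$T$ in $F_x$ form the \emph{cluster}~$A_x$. An edge $xy$ of~$H$ corresponds to a path $Q_{xy}$ of~$K$. The edges of~$T$ between $A_x$ and~$A_y$ are those that cross~$Q_{xy}$, and every edge of~$T$ between different clusters is of this kind. The clustering is \emph{clean} if, for every path $Q_{xy}$ and every vertex $v$ of~$T$, the edges at~$v$ that cross $Q_{xy}$ are consecutive along it.

\begin{lemma}\label{lem:cluster}
For $g\ge1$, every triangulation $T$ of $S_g$ has a clean clustering over a triangulation $H$ with at most $822g$ vertices such that $|A_x|=1$ for every vertex $x$ of~$H$ of degree greater than~$234$.
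\end{lemma}

\begin{proof}
While the triangulation has $n>822g$ vertices, let $M$ be the set of vertices of degree at least~120. The degrees sum to $6n+12g-12$, so $10|M|+410g\le n/2+411g<n$. Contract the edge given by Lemma~\ref{lem:contract}. The new vertex has degree at most $2\cdot119-4=234$, and no other degree increases. Let $H$ be the final triangulation. In the dual, a contraction deletes an edge and suppresses its two ends. So we obtain a clustering in which $A_x$ is the set of vertices contracted to~$x$. It satisfies the degree condition.

It remains to make the clustering clean. For a path $Q=Q_{xy}$ and a vertex~$v$, a \emph{run} is a maximal sequence of edges at~$v$ that cross $Q$ consecutively. Let $\Phi$ be the sum of the number of runs minus one, over all pairs $(Q,v)$ that have a run. Suppose that $v\in A_x$ has two runs on~$Q$. Let $vb$ be the last edge of one run and $vb'$ the first edge of the next run of~$v$. Then $b$ and $b'$ are distinct vertices of~$A_y$.

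The edges $vb$ and $vb'$ and the part of~$Q$ between them bound a disk $Z$ in~$F_x$. Let $vp_1,\dots,vp_s$ be the edges that leave $v$ into~$Z$, in order. None of them crosses~$Q$, so all $p_i$ lie in~$Z$. Also $s\ge1$, since otherwise $vb$ and $vb'$ would be consecutive on~$Q$. Replace the subpath of~$Q$ from the face $vbp_1$ to the face $vp_sb'$ by the dual path that crosses $vp_1,\dots,vp_s$. Its inner vertices are faces with all three corners in~$A_x$, so they are not on~$K$. We get a new clustering, in which the vertices in~$Z$ have moved from $A_x$ to~$A_y$. Neither cluster was a singleton, so the degree condition still holds.

Two runs of~$v$ have merged, and each $p_i$ now has just one run on~$Q$. The other vertices in~$Z$ have none. A run of a vertex of the old cluster $A_y$ could be cut in two only if it contained both $vb$ and~$vb'$, which is impossible as $b\ne b'$. All other runs are unchanged. Thus $\Phi$ decreases, and we repeat until $\Phi=0$.
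\end{proof}

\subsection{Blowing Up the Vertices of a Drawing}

From a tiny cluster, the edges to a distant cluster look like parallel half-lines. We therefore consider \emph{drawings with rays}: straight-line drawings together with finitely many half-lines, each starting at a vertex. Rays count as edges for crossings, boxes, and rotations. We assume \emph{general position}: no three vertices are collinear, no line through two vertices is parallel to a ray, no two rays have opposite directions, and no three edges or rays cross at one point. Our constructions never use opposite directions, and we restore the other conditions by small perturbations without further mention.

For a direction $u$, the \emph{offset} of a point $p$ is $o_u(p)=\det(p,u)$. It increases from left to right for an observer who faces in direction~$u$. Replacing vertices by tiny point sets is a common device for straight-line drawings; see, e.g.,~\cite{DL}. The following lemma keeps track of the boxes.

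\begin{lemma}\label{lem:blowup}
Let $D$ be a drawing with rays that has $k$ bundled crossings. For each vertex $x$ of~$D$, let $D_x$ be a drawing with rays that has $k_x$ bundled crossings and whose rays use only directions in which edges or rays of~$D$ leave~$x$. For each edge $xy$ of~$D$, let $E_{xy}$ be a set of pairs $pq$, where $p$ has a ray of direction $y-x$ in~$D_x$ and $q$ has a ray of direction $x-y$ in~$D_y$. Assume that, with $o=o_{y-x}$,
\begin{equation}\label{eq:mono}
\bigl(o(p)-o(p')\bigr)\bigl(o(q)-o(q')\bigr)\ge0\qquad\text{for all } pq,\,p'q'\in E_{xy}.
\end{equation}
Place each vertex $p$ of~$D_x$ at $x+\eps p$. Draw the edges of all $D_x$ and all $E_{xy}$, and keep those rays of~$D_x$ whose direction is that of a ray of~$D$ at~$x$. For sufficiently small $\eps>0$, the result has $k+\sum_xk_x$ bundled crossings.
\end{lemma}

\begin{proof}
Call the edges or rays that replace an edge or ray of~$D$ its \emph{strand}. We first show that members of one strand do not cross. This is clear for rays. For an edge $xy$, turn the picture so that $xy$ is horizontal at height~0, and let $h$ denote the height in $D_x$ and~$D_y$. The line through a member $pq$ has slope $O(\eps)$. Its height is thus $\eps h(p)+O(\eps^2)$ within distance $O(\eps)$ of~$x$, and $\eps h(q)+O(\eps^2)$ within distance $O(\eps)$ of~$y$. Distinct vertices of $D_x$ have distinct heights, and likewise for~$D_y$. By~\eqref{eq:mono}, two members without a common end have the same vertical order near $x$ and near~$y$, so they are disjoint. Two members with a common end meet only there.

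Choose $R$ so that the open disk of radius~$R$ around the origin contains all vertices and boxes of all~$D_x$, as well as every point where the lines of two non-parallel rays of one $D_x$ meet. Magnify the disk of radius $\eps R$ around~$x$ by the factor $1/\eps$. As $\eps\to0$, the picture converges to a part of~$D_x$, except that a ray may be replaced by several segments with a common starting vertex. By Observation~\ref{obs:stable}, the boxes of~$D_x$ cover the crossings in this disk. By the choice of~$R$, two different strands at~$x$ do not cross outside it. Every remaining crossing is between the strands of two edges or rays that cross in~$D$, and it converges to their crossing point. So the boxes of~$D$ cover these crossings. For small~$\eps$, they avoid the disks around the vertices, and they remain boxes by Observation~\ref{obs:stable}.
\end{proof}

As a special case, we get the vertex split familiar from proofs of F\'ary's theorem. It is free of charge, provided that it respects the rotation in the drawing.

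\begin{lemma}\label{lem:split}
Let $D$ be a drawing with rays that has $k$ bundled crossings. Let $v$ be a vertex with rotation $(f_1,\dots,f_s)$, and let $1<r\le s$. We can replace $v$ by adjacent vertices $v'$ and~$v''$ with rotations
\[
(f_1,\dots,f_r,v'v'')\qquad\text{and}\qquad(f_r,\dots,f_s,f_1,v''v')
\]
so that the new drawing has $k$ bundled crossings. All other rotations and all orders of parallel rays are unchanged, except that $f_1$ and~$f_r$ are each replaced by two consecutive copies. As in a split of an embedded graph, the copy at~$v'$ is the right one when looking along~$f_1$ and the left one when looking along~$f_r$.
\end{lemma}

\begin{proof}
Choose a line through~$v$ that separates $f_1$ from~$f_r$ and contains no~$f_i$. Turn the picture so that this line is horizontal and $f_1$ lies above it. Let $D_v$ consist of $v'=(1,0)$, $v''=(-1,0)$, the edge between them, and rays in the directions of the~$f_i$, distributed as in the statement. Above the line, the rays of~$v'$ point weakly to the right of~$f_1$ and those of~$v''$ weakly to its left. Hence they do not cross. The same argument with~$f_r$ applies below the line. Apply Lemma~\ref{lem:blowup}, where $D_x$ is a single vertex for all $x\ne v$.
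\end{proof}

\subsection{Drawing One Cluster}

A \emph{patch of order $d$} is a plane graph $P^+$ with triangular inner faces and at least one inner vertex whose outer face is bounded by a chordless cycle $w_1\dots w_d$, listed clockwise. Let $P=P^+-\{w_1,\dots,w_d\}$. The neighbors of~$w_i$ in~$P$ form a path~$\Pi_i$, possibly a single vertex. We direct it so that $w_i$ lies to its left. Because the outer cycle has no chord, $P$ is connected. Its bounded faces are triangles, and its clockwise boundary walk is $\Pi_1\Pi_2\cdots\Pi_d$. We give the steps of~$\Pi_i$ in this walk the \emph{label}~$i$.

We use the following theorem of Tutte~\cite{Tutte}, in the form proved by Floater~\cite{Floater}.

\begin{theorem}[\cite{Tutte,Floater}]\label{thm:tutte}
In a 2-connected plane graph with triangular inner faces, every clockwise drawing of the outer cycle as a strictly convex polygon extends to a crossing-free straight-line drawing with the given embedding.
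\end{theorem}

The next lemma is the heart of the proof. The directions in it may come in any order, and the bound does not depend on the size of the patch.

\begin{lemma}\label{lem:patch}
Let $P^+$ be a patch of order~$d$, and let $u_1,\dots,u_d$ be distinct directions in an open half-plane. Then $P$ has a drawing with a ray of direction~$u_i$ at each vertex of~$\Pi_i$, for $i=1,\dots,d$, such that $o_{u_i}$ increases along~$\Pi_i$ and the drawing has $O(d^4)$ bundled crossings.
\end{lemma}

\begin{proof}
We may assume that $P$ has an edge and that $u_i=(a_i,1)$ for distinct numbers~$a_i$. We write $o_i$ for~$o_{u_i}$, so $o_i(x,y)=x-a_iy$.

\paragraph{Step 1: Cutting $P$ into pieces.}
For each pair $i<j$ such that $\Pi_i$ and $\Pi_j$ meet, let $z$ and~$z'$ be the first and the last vertex of~$\Pi_i$ on~$\Pi_j$. Let $X$ be the set of all these vertices; then $|X|\le d^2$. If $z\ne z'$, we call the subgraph of~$P$ in the closed disk bounded by $w_izw_jz'$ a \emph{leg} with \emph{ends} $z$ and~$z'$. Its boundary walk follows $\Pi_i$ from $z$ to~$z'$ and $\Pi_j$ back to~$z$. Each of its other vertices has all its neighbors in the leg or in $\{w_i,w_j\}$, and so it is not in~$X$.

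The paths $w_izw_j$ and $w_iz'w_j$ both cut across the patch. Hence no cycle of~$P$ has edges both inside and outside the leg, and the leg is a union of blocks of~$P$. The boundary walk of a block is closed, so it has at least two labels. For a block in our leg, these are exactly $i$ and~$j$. Different legs thus have no block in common.

We call the blocks that belong to no leg \emph{cores}. A core is bounded by a cycle: a bridge of~$P$ is traversed by two paths $\Pi_i$ and~$\Pi_j$, and so it belongs to their leg. A vertex outside~$X$ that lies on two of the paths is a non-end vertex of a leg and belongs to no core. A boundary vertex of a core that is not in~$X$ therefore lies on exactly one path. It is not a cut vertex of~$P$, and the label does not change there.

Legs and cores are called \emph{pieces}. They partition the edges of~$P$ and share only vertices of~$X$, and each has at least two vertices in~$X$. As the pieces are connected unions of blocks, the incidence graph between the pieces and~$X$ is a tree. So there are fewer than $|X|$ pieces and fewer than $2|X|$ incidences.

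\paragraph{Step 2: Shrinking the pieces.}
We complete each piece to a triangulation of the sphere, its \emph{closure}. To a core, we add one vertex adjacent to the whole boundary cycle. To the leg of $i$ and~$j$, we add $w_i$ and~$w_j$, their edges to the leg, and the edge $w_iw_j$. A vertex outside~$X$ belongs to one piece only, and its edges to added vertices correspond one-to-one to the rays that it must receive.

In each closure, let $M$ consist of the added vertices and the vertices of~$X$. By Lemma~\ref{lem:contract} with $g=0$, we can contract edges with no end in~$M$ until at most $10|M|$ vertices remain. Altogether, at most $40|X|\le40d^2$ vertices remain.

A contracted leg still has the faces $zw_iw_j$ and $z'w_iw_j$ in its closure. A contracted core is still bounded by a cycle, the link of the added vertex. A chord of this cycle lies in three 3-cycles and is never contracted. Since labels change only at vertices of~$X$, each boundary edge inherits a label and no label disappears. So the paths $\Pi_i$ are defined at every stage of the contraction. At any stage, we call a drawing with the prescribed rays \emph{good} if
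\begin{enumerate}
\item[(a)] $o_i$ increases along $\Pi_i$ for every~$i$, and
\item[(b)] every vertex outside~$X$ has the same rotation as in the closure of its piece.
\end{enumerate}

\paragraph{Step 3: Drawing the shrunken pieces.}
Consider the leg of $i$ and~$j$. By exchanging the roles of $(i,z)$ and $(j,z')$ if necessary, we may assume that $a_i<a_j$. Draw the closure by Theorem~\ref{thm:tutte} inside the clockwise outer triangle $zw_iw_j$. Then apply the projective map
\[
\alpha w_i+\beta w_j+\gamma z\;\longmapsto\;(\alpha u_i+\beta u_j)/\gamma\qquad(\alpha+\beta+\gamma=1,\ \gamma>0),
\]
which preserves the orientation because $a_i<a_j$. The edges to $w_i$ and~$w_j$ become rays of directions $u_i$ and~$u_j$. The rotations at $w_i$ and~$w_j$ become the orders of these rays by offset. Hence (a) and~(b) hold on the leg.

Now consider a core with clockwise boundary cycle $p_0p_1\dots p_\ell$, where $p_\ell=p_0$. Let $\lambda(s)$ be the label of $p_{s-1}p_s$. The cyclic sequence of the numbers $a_{\lambda(s)}$ is not constant, so we can choose $p_0$ and a number~$a$ with $a_{\lambda(1)}<a<a_{\lambda(\ell)}$. For small $\delta>0$, put
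\[
p_0=-(a,1)/\delta\qquad\text{and}\qquad p_s=(s,-\delta s^2)\quad\text{for }1\le s<\ell.
\]
This is a strictly convex clockwise polygon, namely a long triangle with a flat cap. Along the edge $p_{s-1}p_s$, the offset $o_{\lambda(s)}$ increases by
\[
\frac{a-a_{\lambda(1)}}{\delta}+O(1),\qquad 1+O(\delta),\qquad\text{and}\qquad\frac{a_{\lambda(\ell)}-a}{\delta}+O(1)
\]
for $s=1$, for $1<s<\ell$, and for $s=\ell$, respectively. All these amounts are positive, which gives~(a). Fill in the polygon by Theorem~\ref{thm:tutte}. By~(a), the ray at a boundary vertex outside~$X$ points to the left of the incident boundary edges, that is, out of the polygon. This gives~(b).

Translate the drawings of the pieces so that they agree on shared vertices. This is possible because the incidence graph is a tree. Add the rays at the vertices of~$X$, and perturb. The pieces may overlap, but the drawing is good, since (a) concerns single boundary edges and (b) concerns vertices of a single piece. There are $O(d^2)$ edges and rays and thus $O(d^4)$ crossings. We give each crossing its own box.

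\paragraph{Step 4: Undoing the contractions.}
Each step splits a vertex $v\notin X$ along two of its edges in the closure. By~(b), these edges divide the rotation at~$v$ in the drawing exactly as they do in the closure. So Lemma~\ref{lem:split} performs the split without adding a box, and (b) is preserved. If a ray of direction~$u_i$ is doubled, its two copies appear in the same left-to-right order as the two edges to the added vertex. This is their order along~$\Pi_i$, so (a) is preserved as well. After the last split, we have the required drawing of~$P$.
\end{proof}

\subsection{Drawing a Graph of Genus $g$}

We can now prove our main result.

\begin{proof}[of Theorem~\ref{thm:main}]
Let $g=\g(G)$. By F\'ary's theorem, we may assume that $g\ge1$. Embed $G$ in~$S_g$ and add edges until it is connected. The embedding has minimum genus, so it is cellular. In each face, with boundary walk $v_1\dots v_\ell$, insert a cycle $c_1\dots c_\ell$, join each $c_s$ to $v_s$ and~$v_{s+1}$ (indices modulo~$\ell$), and add a vertex adjacent to all~$c_s$. This gives a triangulation $T\supseteq G$ of~$S_g$. By Observation~\ref{obs:stable}, it suffices to draw~$T$.

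Take the clean clustering of~$T$ over~$H$ from Lemma~\ref{lem:cluster}. The triangulation $H$ has at most $3\cdot822g+6g=2472g$ edges. Let $D$ be its drawing from Lemma~\ref{lem:convex}. The vertices are in strictly convex position, so the edges at each vertex leave in distinct directions in an open half-plane.

Each vertex $x$ of~$H$ defines a patch of order $\deg(x)$ as follows. Take the part of~$T$ in the disk~$F_x$. For each neighbor $y$ of~$x$, let the edges that cross $Q_{xy}$ end in a new vertex~$w_y$, and join the new vertices by a cycle around~$F_x$. As the clustering is clean, parallel edges to~$w_y$ are consecutive, and we merge them. The result is a patch whose inner graph is $T[A_x]$. Its path for~$w_y$ lists the ends in~$A_x$ of the edges that cross~$Q_{xy}$, in clockwise order around~$F_x$.

Let $D_x$ be the drawing of this patch from Lemma~\ref{lem:patch}, where $w_y$ has direction $y-x$. If $|A_x|=1$, then $D_x$ has no crossing. Otherwise $\deg(x)\le234$, so $D_x$ has $c_0$ bundled crossings for an absolute constant~$c_0$.

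For an edge $xy$ of~$H$, let $E_{xy}$ be the set of edges of~$T$ that cross~$Q_{xy}$. Traverse $Q_{xy}$ clockwise around~$F_x$. As $S_g$ is orientable, this is counterclockwise around~$F_y$. So the ends in~$A_x$ have weakly increasing offsets $o_{y-x}$, and the ends in~$A_y$ have weakly decreasing offsets $o_{x-y}=-o_{y-x}$. This is condition~\eqref{eq:mono}. Lemma~\ref{lem:blowup} now yields a straight-line drawing of~$T$ with $(2472+822c_0)\,g$ bundled crossings.
\end{proof}

The repeated choice of a small~$\eps$ may lead to long coordinates. For a simple drawing, we can work with planarizations instead.

\begin{proof}[of Corollary~\ref{cor:alg}]
The proof above works for every cellular embedding with $g\ge1$. All contractions and reroutings can be found in polynomial time, and initially $\Phi\le2|E(T)|$. The drawing $D$ has explicit coordinates. The drawings in Step~3 of Lemma~\ref{lem:patch} have bounded size. We take them from a finite table, using fixed directions that have the same order as the actual ones.

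The operations of Lemmas~\ref{lem:blowup} and~\ref{lem:split} can be carried out on planarizations in polynomial time: substitute a copy of $D_x$ for~$x$, and replace each edge by its strand. The drawings $D_x$ obtained in this way are homeomorphic to straight-line drawings with rays, and the final substitution gives a simple drawing. Indeed, members of one strand do not cross. Strands of adjacent edges of~$H$ cross only in the drawing $D_x$ of their common end, and strands of independent edges cross only where these edges cross in~$D$.

For the second claim, use an FPT algorithm for the genus~\cite{Mohar,KMR}. If $\g(G)>k$, then $\bc(G)>k$. Otherwise, apply the first claim to a minimum-genus embedding of each component; the genera of the components sum to~$\g(G)$.
\end{proof}

\section{Open Problems}

The example of $K_6$ shows that the constant in Theorem~\ref{thm:main} is at least~2, which is far from our upper bound. What is the largest possible ratio $\bc(G)/\g(G)$, and does it tend to~1 for complete graphs? We also do not know whether straight-line drawings with $O(\g(G))$ bundled crossings can always be realized with coordinates of polynomial bit length.

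\end{document}
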